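\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\let\subset\subseteq
\let\eps\varepsilon
\let\rho\varrho
\let\phi\varphi
\def\dcup{\mathbin{\dot\cup}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}

\title[Embedding into bipartite graphs without regularity]
{Embedding into bipartite graphs\\ without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Heinig, and Taraz [SIAM J.\ Discrete Math.\ 24, 1215--1233, 2010]
proved that a large bipartite graph with two colour classes of size~$n$ and
minimum degree at least $(\frac12+\gamma)n$ contains all balanced bipartite
graphs of the same order that have bounded degree and bandwidth at most
$\beta n$. We give a short proof of this theorem which uses neither the
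regularity lemma nor the blow-up lemma. The only results we quote are Hall's
theorem and the inequalities of Chebyshev and Chernoff.

As a by-product, the tower-type bound on $1/\beta$ is replaced by one that is
exponential in a power of $1/\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

The bandwidth theorem of B\"ottcher, Schacht, and Taraz~\cite{BST} determines
asymptotically which minimum degree forces a graph to contain all spanning
graphs of given chromatic number, bounded degree, and small bandwidth. The
\emph{bandwidth} of a graph is the least~$b$ for which its vertices can be
arranged in a line so that adjacent vertices are at most~$b$ positions apart.
Call a bipartite graph \emph{balanced} if its two colour classes are equally
large. B\"ottcher, Heinig, and Taraz showed that half of the usual minimum
degree is enough when both graphs are of this kind.

\begin{theorem}[B\"ottcher, Heinig, Taraz~\cite{BHT}]\label{thm:main}
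  Given $\gamma>0$ and $\Delta\in\mathbb N$, there are $\beta>0$ and $n_0$ with
  the following property. Suppose that $n\ge n_0$ and that $G$ and $H$ are
  balanced bipartite graphs of order $2n$. If $\delta(G)\ge(\frac12+\gamma)n$,
  $\Delta(H)\le\Delta$, and the bandwidth of $H$ is at most $\beta n$, then $H$
  is isomorphic to a subgraph of~$G$.
\end{theorem}

The proof in~\cite{BHT} starts from Szemer\'edi's regularity lemma~\cite{Sze}
and finds a Hamilton cycle in the reduced graph by a theorem of Moon and
Moser~\cite{MM}. The pairs on this cycle are made super-regular, suitable
clusters are found for the exceptional vertices, and the cluster sizes are
corrected by passing vertices around the cycle. The graph~$H$ is cut into
pieces, which are linked along the cycle and then embedded with an extension of
the blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}. Later
bandwidth theorems for other classes of host graphs, such as those of Knox and
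Treglown~\cite{KT} and of Lang and Sanhueza-Matamala~\cite{LS1}, also rest on
the regularity method. The method of blow-up covers avoids it, but in~\cite{LS2}
produces clusters of logarithmic rather than linear size. We are not aware of an
earlier proof of Theorem~\ref{thm:main} without the regularity and blow-up
lemmas.

In this paper we give such a proof. Its main idea is to partition only one
colour class~$A$ of~$G$. Each cluster in~$A$ gets a partner set in the other
class~$B$, and the partner sets may overlap. By the minimum degree condition,
each of them covers more than half of~$B$. This has two consequences. First, any
two partner sets have a large intersection, so consecutive pieces of~$H$ can be
sent to any two clusters and need no linking. Second, every vertex of~$A$ has
many neighbours in every partner set, so a few vertices can be moved between
clusters arbitrarily. There is thus no reduced graph, no Hamilton cycle, and no
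super-regularity to maintain. We map one colour class of~$H$ onto~$A$ and place
the whole of the other class by a single application of Hall's theorem.

The ingredients that we combine have appeared before. The one-sided partition is
a variant of a decomposition of Csaba~\cite{Csaba}, who applied it to trees, and
we prove it by his argument. Distributing the pieces of~$H$ at random is an idea
from~\cite{BHT}. A random greedy embedding that leaves a small buffer for a
matching argument comes from the proof of the blow-up lemma~\cite{KSS}. We need
only a rudimentary form of it, because the vertices we embed greedily form an
independent set. Finally, Allen, B\"ottcher, Skokan, and Sudakov~\cite{ABSS}
embed one colour class at random and check Hall's condition for the other through
three properties like \ref{F1}--\ref{F3} below. Their host graphs have much
larger minimum degree, and they make no assumption on the bandwidth.

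Section~\ref{sec:tools} collects tools and constants. In
Section~\ref{sec:proof} we state three lemmas and deduce
Theorem~\ref{thm:main} from them. The lemmas are proved in
Sections~\ref{sec:G}, \ref{sec:H}, and~\ref{sec:X}.

\section{Tools and constants}
\label{sec:tools}

For a set~$W$ of vertices, $N(W)$ is the union of their neighbourhoods. By
Hall's theorem, a bipartite graph with two classes of size~$m$ has a perfect
matching if $|N(W)|\ge|W|$ for all subsets~$W$ of one class. In particular,
minimum degree at least $m/2$ suffices. The next bound follows from the binomial
case~\cite[Theorem~2.1]{JLR}, since the sum in question stochastically dominates
a binomial variable with parameters $t$ and~$p$.

\begin{theorem}[Chernoff bound]\label{thm:chernoff}
  If $\xi_1,\dots,\xi_t$ take values in $\{0,1\}$ and always satisfy
  $\Prob[\xi_j=1\mid\xi_1,\dots,\xi_{j-1}]\ge p$, then
  $\Prob[\xi_1+\dots+\xi_t\le pt/2]\le e^{-pt/8}$. \qed
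\end{theorem}

We may assume that $\gamma\le\frac12$ and $\Delta\ge1$. Define, in decreasing
order of size,
\begin{equation}\label{eq:const}
\begin{gathered}
  \alpha:=\frac{16^{-\Delta}}{400\Delta^2},\qquad
  d:=\frac{\alpha\gamma}{4},\qquad
  c:=d^{\Delta+1},\qquad
  \eta:=\frac{c}{11\Delta^2},\\
  \eps:=\eta\,8^{-1/\eta},\qquad
  \rho:=\eps^{1+1/c},\qquad
  \beta:=\frac{\eps^3\rho^4}{32}.
\end{gathered}
\end{equation}
For the rest of the paper, $n$ is sufficiently large in terms of $\gamma$
and~$\Delta$, and $G$ and~$H$ satisfy the hypotheses of Theorem~\ref{thm:main}.
The colour classes of~$G$ are $A$ and~$B$, and those of~$H$ are $X$ and~$Y$. We
call a vertex $a\in A$ \emph{poor} for a set $W\subset B$ if it has fewer than
$d|W|$ neighbours in~$W$.

\section{The proof of the main theorem}
\label{sec:proof}

The first lemma provides the clusters~$U_i$ and their partner sets~$B_i$.

\begin{lemma}[Lemma for $G$]\label{lem:G}
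  There are disjoint sets $U_1,\dots,U_k\subset A$ of sizes
  $n_1,\dots,n_k\ge\rho n$ with $\sum_i n_i\ge(1-\eps)n$, and sets
  $B_1,\dots,B_k\subset B$, not necessarily disjoint, such that for all
  $i\in[k]$
  \begin{enumerate}[label={\rm(G\arabic*)}]
  \item\label{G1} every vertex of $U_i$ has at most $dn$ neighbours
    outside~$B_i$,
  \item\label{G2} if $W\subset B_i$ and $|W|\ge cn$, then at most $\eps n_i$
    vertices of~$U_i$ are poor for~$W$.
  \end{enumerate}
\end{lemma}

Fix such sets and note that $k\le1/\rho$. For $W\subset B$ let
\[
  I(W):=\{i\in[k]\colon |B_i\cap W|\ge dn\}.
\]
Property~\ref{G1} gives $|B_i|\ge\delta(G)-dn\ge(\frac12+d)n$ for all~$i$, and
therefore
\begin{equation}\label{eq:half}
  I(W)=[k]\qquad\text{whenever }|W|\ge n/2.
\end{equation}
This applies in particular to $W=B_j$ and to $W=N_G(a)$ with $a\in A$.

The second lemma splits~$H$ into parts of the corresponding sizes. It places no
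restriction on which pairs of parts are joined by edges.

\begin{lemma}[Lemma for $H$]\label{lem:H}
  There are a partition $V(H)=V_1\dcup\dotsm\dcup V_k$ and a set
  $S\subset V(H)$ with $|S|\le\eps\rho n$ such that, for $X_i:=V_i\cap X$ and
  $Y_i:=V_i\cap Y$,
  \begin{enumerate}[label={\rm(H\arabic*)}]
  \item\label{H1} $|X_i|$ and $|Y_i|$ lie between $(1-\eps)n_i$ and
    $(1+3\eps)n_i$ for all $i\in[k]$,
  \item\label{H2} for each $y\in Y$ the set $\{y\}\cup N_H(y)$ meets at most
    two parts~$V_i$,
  \item\label{H3} if $v\in V_i\setminus S$, then all vertices at distance at
    most~$2$ from~$v$ lie in~$V_i$.
  \end{enumerate}
\end{lemma}

Fix these sets as well. The \emph{candidate graph} of a bijection
$\phi\colon X\to A$ is the bipartite graph~$F$ with classes $Y$ and~$B$ in which
$yb$ is an edge if $\phi(N_H(y))\subset N_G(b)$. Any perfect matching of~$F$
extends~$\phi$ to an embedding of~$H$ into~$G$.

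\begin{lemma}[embedding lemma]\label{lem:X}
  There is a bijection $\phi\colon X\to A$ whose candidate graph~$F$ satisfies
  \begin{enumerate}[label={\rm(F\arabic*)}]
  \item\label{F1} $\deg_F(y)\ge cn$ for all $y\in Y$,
  \item\label{F2} $\deg_F(b)\ge\alpha n$ for all $b\in B$,
  \item\label{F3} $|N_F(W)|\ge\sum_{i\in I(W)}|Y_i|-cn$ for all $W\subset B$.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take~$F$ from Lemma~\ref{lem:X}. By Hall's theorem it suffices to show that
  $|N_F(W)|\ge|W|$ for every nonempty $W\subset B$. If $|W|\le\alpha n$, this
  follows from~\ref{F2}. If $|W|>n-cn$, then $N_F(W)=Y$ by~\ref{F1}. If
  $n/2\le|W|\le n-cn$, then \eqref{eq:half} and~\ref{F3} give
  $|N_F(W)|\ge n-cn\ge|W|$.

  Now let $\alpha n<|W|<n/2$. By~\ref{G1}, a vertex of~$U_i$ with
  $i\notin I(W)$ has at most $2dn\le\frac\gamma2|W|$ neighbours in~$W$. At most
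  $\eps n$ vertices of~$A$ lie in no~$U_i$. Counting the edges between $A$
  and~$W$ from both sides, we obtain
  \[
    (\tfrac12+\gamma)n|W|
    \le\Big(\eps n+\sum_{i\in I(W)}n_i\Big)|W|+n\cdot\tfrac\gamma2|W|.
  \]
  Thus $\sum_{i\in I(W)}n_i\ge(\frac12+\frac\gamma2-\eps)n$, and \ref{H1}
  and~\ref{F3} yield
  \[
    |N_F(W)|\ge(\tfrac12+\tfrac\gamma2-2\eps-c)n\ge n/2>|W|. \qedhere
  \]
\end{proof}

\section{A one-sided partition of $G$}
\label{sec:G}

Following Csaba~\cite{Csaba}, we find each cluster by repeatedly passing to a
counterexample to~\ref{G2}.

\begin{proof}[Proof of Lemma~\ref{lem:G}]
  Suppose that $U_1,\dots,U_{i-1}$ have been chosen and leave more than
  $\eps n$ vertices of~$A$ uncovered. Let $U$ be the set of these vertices and
  let $D:=B$. As long as there is a set $W\subset D$ with $|W|\ge cn$ for which
  more than $\eps|U|$ vertices of~$U$ are poor, replace $U$ by the set of these
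  poor vertices and $D$ by $D\setminus W$.

  This stops after at most $1/c$ rounds. Let $U_i$ and $B_i$ be the final sets
  $U$ and~$D$. Then $|U_i|\ge\eps^{1/c}\eps n=\rho n$, and~\ref{G2} holds by
  the stopping rule. The removed sets~$W$ partition $B\setminus B_i$, and every
  vertex of~$U_i$ is poor for each of them. This gives~\ref{G1}. We continue
  until at most $\eps n$ vertices of~$A$ are uncovered.
\end{proof}

\section{Distributing $H$ among the clusters}
\label{sec:H}

As in~\cite{BHT}, we cut~$H$ into short pieces and assign them at random.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
  Order $V(H)$ so that adjacent vertices are at most $\beta n$ positions apart,
  and cut this order into intervals of length $L:=\lceil\eps^2\rho^3n/4\rceil$,
  the last one possibly shorter. Independently for each interval, choose a
  part to contain it, taking~$V_i$ with probability $n_i/\sum_jn_j$.

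  Since $|X|=|Y|=n$, each of $|X_i|$ and $|Y_i|$ has expectation between $n_i$
  and $(1+2\eps)n_i$. The variance of $|X_i|$ is at most
  $\sum_P|P\cap X|^2\le Ln$, where~$P$ runs over the intervals, and likewise
  for~$|Y_i|$. By Chebyshev's inequality, each of these $2k\le2/\rho$ variables
  deviates from its expectation by more than $\eps\rho n$ with probability at
  most $L/(\eps^2\rho^2n)<\rho/2$. As $\eps\rho n\le\eps n_i$, some outcome
  satisfies~\ref{H1}.

  Vertices at distance at most~$2$ in~$H$ are at most $2\beta n\le L$ positions
  apart. Hence $\{y\}\cup N_H(y)$ meets at most two intervals, which
  gives~\ref{H2}. Let~$S$ consist of the vertices that are at most $2\beta n$
  positions away from a vertex of another interval. Then~\ref{H3} holds. There
  are at most $2n/L$ cuts, so $|S|\le4\beta n\cdot2n/L\le\eps\rho n$.
\end{proof}

\section{Embedding one colour class}
\label{sec:X}

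We embed most of~$X$ by a random greedy algorithm, and the small remainder~$Z$
by matchings. The neighbourhoods of a set $Q\subset Y$ are embedded first, in
order to secure~\ref{F2}.

\begin{proof}[Proof of Lemma~\ref{lem:X}]
  Form a partition $A=A_1\dcup\dotsm\dcup A_k$ with $|A_i|=|X_i|$ by putting
  $\min\{n_i,|X_i|\}$ vertices of~$U_i$ into~$A_i$ and filling the remaining
  places arbitrarily. By~\ref{H1} we have $|A_i|\le2n_i$ and
  $|A_i\setminus U_i|\le3\eps n_i$. So~\ref{G2} shows that, for each
  $W\subset B_i$ with $|W|\ge cn$,
  \begin{equation}\label{eq:poor}
    \text{at most $4\eps n_i$ vertices of $A_i$ are poor for $W$.}
  \end{equation}

  A vertex of~$H$ shares a neighbour with fewer than~$\Delta^2$ other vertices.
  Hence any set of at least $n_i/2$ vertices contains at least $n_i/(2\Delta^2)$
  vertices with pairwise disjoint neighbourhoods. By~\ref{H1} and
  $|S|\le\eps n_i$, we can therefore choose sets
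  \begin{align*}
    Q_i&\subset Y_i\setminus S
      &&\text{with}\quad |Q_i|=\lfloor n_i/(16\Delta^2)\rfloor,\\
    Z_i&\subset X_i\setminus\big(S\cup N_H(Q_i)\big)
      &&\text{with}\quad 8\Delta\eta n_i\le|Z_i|\le9\Delta\eta n_i,
  \end{align*}
  each consisting of vertices with pairwise disjoint neighbourhoods. Let
  $Q:=\bigcup_iQ_i$ and $Z:=\bigcup_iZ_i$. By~\ref{H3} we have
  $N_H(Q_i)\subset X_i$ and $N_H(Z_i)\subset Y_i$. So the neighbourhoods of all
  vertices in $Q\cup Z$ are pairwise disjoint, and $N_H(Q)\cap Z=\emptyset$.

  For $y\in Y$, let $C_0(y)$ be the intersection of those~$B_i$ for which $V_i$
  meets $\{y\}\cup N_H(y)$. Then $|C_0(y)|\ge dn$ by \ref{H2}
  and~\eqref{eq:half}. Moreover, \ref{H3} implies that $C_0(y)=B_i$ if
  $y\in Y_i\setminus S$ or $y\in N_H(Z_i)$. We maintain a set $C(y)$, which
  starts as $C_0(y)$ and is replaced by $C(y)\cap N_G(\phi(x))$ whenever a
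  neighbour~$x$ of~$y$ is embedded. Thus $C(y)\subset N_F(y)$ at the end.

  \smallskip
  {\sl Stage 1: embedding $X\setminus Z$.}
  Fix an order of $X\setminus Z$ that begins with the sets $N_H(y)$, $y\in Q$,
  one after the other. When it is the turn of $x\in X_i$, call a vertex
  of~$A_i$ \emph{available} if it is unused and is not poor for any $C(y)$ with
  $y\in N_H(x)$. Choose $\phi(x)$ uniformly at random among the available
  vertices.

  This rule ensures that $|C(y)|\ge d^{j+1}n\ge cn$ when $j$ neighbours of~$y$
  have been embedded. For $y\in N_H(x)$ we also have $C(y)\subset B_i$. So
  by~\eqref{eq:poor} the number of available vertices is always at least
  \begin{equation}\label{eq:avail}
    |Z_i|-4\Delta\eps n_i\ge4\Delta\eta n_i,
  \end{equation}
  and the algorithm never gets stuck.

  Let $W\subset B$. Call $x\in X\setminus Z$ \emph{$W$-bad} if it has a
  neighbour~$y$ such that the set $C(y)\cap W$, taken just before~$x$ is
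  embedded, has size at least $cn$ and $\phi(x)$ is poor for it. At the end of
  Stage~1, every $y\in Y$ satisfies the following.
  \begin{equation}\label{eq:track}
    \begin{gathered}
    \text{If $|C_0(y)\cap W|\ge dn$ and $y$ has no $W$-bad neighbour,}\\
    \text{then $|C(y)\cap W|\ge cn$.}
    \end{gathered}
  \end{equation}
  Indeed, by induction $|C(y)\cap W|\ge d^{j+1}n\ge cn$ after $j$ neighbours of
  such a vertex~$y$ have been embedded.

  \begin{claim}\label{claim}
    With positive probability, Stage~1 has all of the following properties.
    \begin{enumerate}[label={\rm(\alph*)}]
    \item\label{a} For each $W\subset B$, at most $\eta n$ vertices are $W$-bad.
    \item\label{b} For each $a\in A$ and $i\in[k]$, at most $\eta|X_i|$ vertices
      of~$X_i$ are $N_G(a)$-bad.
    \item\label{c} For each $b\in B$, at least $\alpha n$ vertices $y\in Q$
      satisfy $\phi(N_H(y))\subset N_G(b)$.
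    \end{enumerate}
  \end{claim}

  \begin{proof}
    Fix $W\subset B$. By \eqref{eq:poor} and~\eqref{eq:avail}, whatever the
    earlier choices were, a vertex of~$X_i$ is $W$-bad with probability at most
    $4\Delta\eps n_i/(4\Delta\eta n_i)=8^{-1/\eta}$. So any $t$ given vertices
    are all $W$-bad with probability at most $8^{-t/\eta}$. For $X'\subset X$, a
    union bound over the subsets of~$X'$ gives
    \[
      \Prob\big[\text{more than $\eta|X'|$ vertices of $X'$ are $W$-bad}\big]
      \le2^{|X'|}8^{-|X'|}=4^{-|X'|}.
    \]
    Taking $X'=X$, we see that~\ref{a} fails with probability at most
    $2^n4^{-n}$. Taking $X'=X_i$, which has size at least $\rho n/2$, we see
    that~\ref{b} fails with probability at most $kn2^{-\rho n}$.

    For~\ref{c}, fix $b\in B$ and let~$J$ be the set of those~$i$ for which $b$
    has at least $n_i/4$ neighbours in~$A_i$. From
    $n/2\le\deg_G(b)\le n/4+\sum_{i\in J}2n_i$ we get
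    $\sum_{i\in J}n_i\ge n/8$, and hence
    \[
      \sum_{i\in J}|Q_i|\ge\frac{n}{128\Delta^2}-k\ge\frac{n}{200\Delta^2}
      =16^{\Delta}\cdot2\alpha n.
    \]
    Let $i\in J$. When a vertex of $N_H(Q_i)$ is embedded, at most
    $\Delta|Q_i|\le n_i/16$ vertices of~$A_i$ are used, and at most
    $4\Delta\eps n_i\le n_i/16$ are excluded as poor. So at least $n_i/8$ of the
    at most $2n_i$ available vertices are adjacent to~$b$. Consequently each
    $y\in Q_i$ satisfies $\phi(N_H(y))\subset N_G(b)$ with probability at least
    $16^{-\Delta}$, conditionally on all choices made before $N_H(y)$ is
    reached. By Theorem~\ref{thm:chernoff} and a union bound over~$b$,
    property~\ref{c} fails with probability at most $ne^{-\alpha n/4}$. All
    three failure probabilities tend to zero as~$n$ grows.
  \end{proof}

  {\sl Stage 2: embedding $Z$.}
  Fix an outcome of Stage~1 as in Claim~\ref{claim}. Let~$A_i'$ be the set of
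  unused vertices of~$A_i$, so that $|A'_i|=|Z_i|$. Join $z\in Z_i$ to
  $a\in A_i'$ if
  \[
    |C(y)\cap N_G(a)|\ge cn\qquad\text{for all }y\in N_H(z).
  \]
  We show that every vertex of this bipartite graph misses at most
  $4\Delta\eta n_i\le|Z_i|/2$ vertices of the other class.

  Consider $z\in Z_i$. Each $y\in N_H(z)$ has at most $\Delta-1$ embedded
  neighbours, so $d|C(y)|\ge cn$. A vertex not joined to~$z$ is therefore poor
  for one of these sets~$C(y)$. By~\eqref{eq:poor} there are at most
  $4\Delta\eps n_i$ such vertices.

  Now consider $a\in A'_i$. For $y\in N_H(Z_i)$ we have $C_0(y)=B_i$, and so
  $|C_0(y)\cap N_G(a)|\ge dn$ by~\eqref{eq:half}. If $z\in Z_i$ is not joined
  to~$a$, then by~\eqref{eq:track} some $y\in N_H(z)$ has an $N_G(a)$-bad
  neighbour, which lies in~$X_i$ by~\ref{H3}. By~\ref{b} there are at most
  $\Delta\eta|X_i|\le2\Delta\eta n_i$ such vertices~$y$, and each of them
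  determines~$z$.

  Hence there is a perfect matching between $Z_i$ and~$A'_i$ for each~$i$. We
  use these matchings to extend~$\phi$ to a bijection from $X$ to~$A$.

  \smallskip
  It remains to check \ref{F1}--\ref{F3}. Every $y\in Y$ has at most one
  neighbour in~$Z$, so $|C(y)|\ge cn$ still holds after Stage~2. This
  gives~\ref{F1}, and~\ref{F2} follows from~\ref{c}. For~\ref{F3}, let
  $W\subset B$ and $y\in Y_i$ with $i\in I(W)$. By~\eqref{eq:track}, the final
  set $C(y)$ meets~$W$ unless $y$ lies in $S\cup N_H(Z)$ or has a $W$-bad
  neighbour. By~\ref{a}, the total number of these exceptions is at most
  \[
    |S|+\Delta|Z|+\Delta\eta n\le(1+9\Delta^2+\Delta)\eta n\le cn. \qedhere
  \]
\end{proof}

\section{Concluding remarks}

\noindent
{\bf The size of $\beta$.}
In~\cite{BHT} the dependence of $1/\beta$ on $1/\gamma$ is of tower type. In
\eqref{eq:const}, both $1/c$ and $1/\eta$ are at most
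$(2^\Delta/\gamma)^{O(\Delta)}$, and $\log(1/\beta)=O(1/(c\eta))$. So
Theorem~\ref{thm:main} holds with
\[
  \beta=\exp\big(-(2^\Delta/\gamma)^{K\Delta}\big)
\]
for an absolute constant~$K$. We have not tried to optimise this bound.

\smallskip

\noindent
{\bf The role of the bandwidth.}
The ordering of~$H$ is used only in Section~\ref{sec:H}. The proof therefore
applies to every balanced bipartite graph of maximum degree at most~$\Delta$ for
which the conclusion of Lemma~\ref{lem:H} holds.

\end{document}
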